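\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Admissible measure data]{Parabolic equations with non-standard growth: a characterization of admissible measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
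We study the Cauchy--Dirichlet problem for a monotone operator with $p(t,x)$-growth, where the source and the initial value are signed measures. The exponent is log-H\"older continuous in space and only measurable in time. Existence is known when $\inf p>2d/(d+1)$. We remove this restriction. For every bounded exponent with $\inf p>1$ we show that solvability is equivalent, up to a structural constant, to an inequality between the data and a new parabolic capacity. The constant cannot be eliminated, because a critical mass appears already for $p(t)=P-t$. As consequences, we find exactly the exponents for which all measures are admissible, and exactly the admissible measures when $p=p(x)$.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the equation
\begin{equation}\label{eq:main}
\p_t u-\DIV A(t,x,\nabla u)=f\qquad\text{in }\Omega_T:=(0,T)\times\Omega,
\end{equation}
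together with the conditions
\begin{equation}\label{eq:bc}
u|_{\p\Omega}=0,\qquad u(0)=u_0.
\end{equation}
The set $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain, $f$ and $u_0$ are finite signed Radon measures, and $A$ is a monotone operator modelled on $|\xi|^{p(t,x)-2}\xi$. We ask for which measures the problem has a solution. Two lines of earlier work lead to this question.

The first is the existence theory above the critical exponent
\[
p_c:=\frac{2d}{d+1}.
\]
For constant $p$ it goes back to \cite{BG,BDGO}. Exponents that are merely measurable in time, which model materials driven by a switching external field, were treated for regular data in \cite{BGS}. Bul\'\i\v{c}ek and Wo\'znicki \cite{BW} extended this to integrable data whenever $p_{\min}>1$, and to measure data provided that $p_{\min}>p_c$. Their paper is our starting point. We work under their hypotheses, except that we drop the bound $p_{\min}>p_c$.

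The second concerns diffusions that are too weak to spread every measure. For $\p_tu=\Delta u^m$ with $m\le(d-2)/d$, a Dirac mass does not diffuse \cite{BF}, and Pierre \cite{Pi} characterized the admissible initial measures by a Bessel capacity. Like the Baras--Pierre theorem \cite{BP}, this result rests on the linearity of the Laplacian. For the singular $p$-Laplace evolution, locally integrable data and initial traces were studied in \cite{DH}. For the elliptic equation $-\Delta_pu+|u|^{s-1}u=\mu$, a sufficient capacitary condition was obtained in \cite{BNV}. We know of no published characterization of the admissible data for \eqref{eq:main}. When $p$ depends on time, even the form of the answer is unclear, since there is no scaling, no semigroup and no associated stationary problem.

Our main result is \emph{a condition that is necessary and, up to a structural constant, sufficient for solvability, for all operators and exponents considered in} \cite{BW}. It has a simple meaning. A lump of height $k$ and radius $r$ has mass about $kr^d$, and it spreads at the rate $k^{p-2}r^{-p}$. We call a cylinder slow if such a lump has no time to leave it. Mass injected at a point stays concentrated if the point is followed by a sequence of slow cylinders of growing radii, and if the total mass of the corresponding lumps is small compared with the injected mass. We prove that this is the only obstruction to existence. Uniqueness is not addressed here; in the elliptic case it was recently established in \cite{DKM,Ha}.

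The existence proof uses intrinsic cylinders \cite{DiB}, Whitney coverings by such cylinders as in \cite{KL}, and De Giorgi's gain in the Poincar\'e inequality on small level sets. Its new ingredient is a construction that follows concentrated mass backward in time, one level at a time, and pays for each step with the energy dissipated there. The proof of necessity uses power-type test functions in the spirit of \cite{DH}, attached to expanding cones.

Section~\ref{S2} contains the definitions and the statements. Existence is proved in Section~\ref{S3} and necessity in Section~\ref{S4}. In Section~\ref{S5} we evaluate the condition in three situations. Two tools of a standard nature are collected in Appendix~\ref{App}.

\section{Notation, assumptions and main results}\label{S2}
We write $B_r(y)$ for an open ball, $2B$ for the concentric ball of twice the radius, $\chi_E$ for a characteristic function, and $T_k(s)=\max\{-k,\min\{s,k\}\}$. Integrals without a differential are taken with respect to the Lebesgue measure. We merge the data into the finite signed measure
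\[
\mu:=f+\delta_0\otimes u_0\quad\text{on }[0,T)\times\Omega,
\]
extended by zero, with Jordan decomposition $\mu=\mu^+-\mu^-$.

\subsection{Assumptions and the notion of solution}
The following hypotheses are in force throughout.

\begin{Ass}[The exponent]\label{ass:p}
The function $p:\R^{1+d}\to[p_{\min},p_{\max}]\subset(1,\infty)$ is Borel measurable, and
\[
|p(t,x)-p(t,y)|\le\frac{c_1}{\log(e+|x-y|^{-1})}\qquad\text{for all }t\text{ and }x\ne y.
\]
\end{Ass}

An exponent given only on $\Omega_T$, as in \cite{BW}, can be extended so that this holds.

\begin{Ass}[The operator]\label{ass:A}
The map $A:\Omega_T\times\R^d\to\R^d$ is Carath\'eodory, and for a.e.\ $(t,x)$ and all $\xi,\eta\in\R^d$:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $|\xi|^{p(t,x)}+|A(t,x,\xi)|^{p'(t,x)}\le c_0\,(1+A(t,x,\xi)\cdot\xi)$;
\item\label{A2} $(A(t,x,\xi)-A(t,x,\eta))\cdot(\xi-\eta)\ge0$ and $A(t,x,0)=0$.
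\end{enumerate}
\end{Ass}

A constant is \emph{structural} if it depends only on $d,p_{\min},p_{\max},c_0,c_1$. In Sections~\ref{S3} and~\ref{S4}, $C$ denotes such a constant. We set $q:=\min\{p,2\}$. By Assumption~\ref{ass:p}, for every $\alpha\ge1$,
\begin{equation}\label{LH}
\lambda^{p(t,x)}\le C(\alpha)\,\lambda^{p(t,y)}\qquad\text{if }0<r\le1,\ |x-y|\le\alpha r,\ 1\le\lambda\le r^{-\alpha},
\end{equation}
and the same is true for $q$. If all truncations $T_k(u)$ are weakly differentiable in $x$, then $\nabla u$ is the field that equals $\nabla T_k(u)$ on $\{|u|<k\}$, and we put $\bA:=A(t,x,\nabla u)$.

\begin{Def}[Dissipative solutions]\label{def:sol}
A function $u\in L^\infty(0,T;L^1(\Omega))$ is a dissipative solution of \eqref{eq:main}--\eqref{eq:bc} if $T_k(u)\in L^1(0,T;W^{1,1}_0(\Omega))$ and $\nabla T_k(u)\in L^{p(t,x)}(\Omega_T)$ for all $k$, $\bA\in L^1(\Omega_T)$, and
\begin{multline}\label{eq:diss}
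\int_{\Omega_T}-S(u)\,\p_t\phi+S'(u)\,\bA\cdot\nabla\phi+\phi\,S''(u)\,\bA\cdot\nabla u\\
\le S'(+\infty)\int\phi\diff\mu^+-S'(-\infty)\int\phi\diff\mu^-
\end{multline}
for all $0\le\phi\in C_c^\infty((-\infty,T)\times\Omega)$ and all convex $S\in C^2(\R)$ with $S(0)=0$ and $S',S''$ bounded.
\end{Def}

The choice $S(s)=\pm s$ shows that $u$ is a weak solution in the sense of \cite[Definition~2.3]{BW}. The other inequalities are inherited from approximation. By the argument of Subsection~\ref{ss:limit}, they hold for every $L^1$ limit of energy solutions whose data have positive and negative parts converging to $\mu^+$ and $\mu^-$. We call $\mu$ \emph{admissible} if a dissipative solution exists. Our non-existence statements refer to this class, and not to arbitrary distributional solutions.

\subsection{Main results}
For $k,r>0$ we introduce the rate
\[
\theta_{k,r}(t,y):=k^{q(t,y)-2}\,r^{-q(t,y)}=k^{-2}(k/r)^{q(t,y)}.
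\]
Since $1<q\le2$, it is non-increasing in $k$, and $\theta_{k,\lambda r}\le\lambda^{-1}\theta_{k,r}$ for $\lambda\ge1$.

\begin{Def}[Traps and capacity]\label{def:cap}
A \emph{slow cylinder} is a set $J\times B_r(y)$, where $J$ is a compact interval, together with a number $k\ge1$, its \emph{height}, such that
\[
\int_J\theta_{k,r}(t,y)\diff t\le1.
\]
A \emph{trap} $\cT$ is an at most countable family of slow cylinders. Its \emph{cost} is $\|\cT\|:=\sum kr^d$. We denote by $E_b(\cT)$ the set of all $(t,x)$ for which there are times $t=t_0<t_1<\dots<t_n=b$ and a \emph{chain} of cylinders $J_i\times B_i\in\cT$, $1\le i\le n$, with
\[
[t_{i-1},t_i]\subset J_i,\qquad x\in B_1,\qquad 2B_i\subset B_{i+1}.
\]
For $E\subset[0,b)\times\Omega$ we set
\[
\capa_{b,K}(E):=\inf\{\|\cT\|:\ E\subset E_b(\cT),\ \text{all heights in $\cT$ are at least }K\}.
\]
\end{Def}

Given $\kappa>0$, we say that $\mu$ satisfies $(\mathrm C_\kappa)$ if for every $b\in(0,T)$ and $\eps>0$ there is $K$ such that
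\begin{equation}\tag{$\mathrm C_\kappa$}
|\mu|(E)\le\kappa\,\capa_{b,K}(E)+\eps\qquad\text{for all Borel sets }E\subset[0,b)\times\Omega.
\end{equation}
This condition involves only $p$ and $|\mu|$.

\begin{thm}\label{THM}
There are structural constants $0<\kappa_*\le\kappa^*<\infty$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mu$ satisfies $(\mathrm C_{\kappa_*})$, then $\mu$ is admissible.
\item If $\mu$ is admissible, then it satisfies $(\mathrm C_{\kappa^*})$.
\end{enumerate}
In particular, all multiples of $\mu$ are admissible if and only if $\mu$ satisfies $(\mathrm C_\kappa)$ for every $\kappa>0$.
\end{thm}

The first consequence is the sharp form of the hypothesis $p_{\min}>p_c$ in \cite[Theorem~2.6]{BW}. The exponent may be close to $1$ for most of the time.

\begin{cor}\label{cor:all}
Every finite measure is admissible if and only if, for every $x\in\Omega$ and every non-empty open interval $I\subset(0,T)$, the set $\{t\in I:p(t,x)>p_c\}$ has positive measure.
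\end{cor}

If the exponent does not depend on time, the gap between the two constants disappears. The operator may still depend on $(t,x)$ in any measurable way. Below, $Q$ runs over the half-open dyadic cubes of side $\ell(Q)\le1$.

\begin{cor}\label{cor:px}
Let $p=p(x)$ and $\omega(B):=|\mu|([0,T)\times B)$. Then $\mu$ is admissible if and only if
\begin{equation}\label{eq:wolff}
\sum_{Q\ni x}\left[\ell(Q)^{q(x)}\Big(\frac{\omega(Q)}{|Q|}\Big)^{2-q(x)}\right]^{\frac1{q(x)-1}}<\infty\qquad\text{for $\omega$-a.e.\ }x.
\end{equation}
\end{cor}

For constant $p\le p_c$, the sum is the dyadic Wolff potential of the Bessel capacity $C_{p,1/(2-p)}$. By \cite{HW} (see also \cite[Sections~4.5 and~6.3]{AH}), condition \eqref{eq:wolff} then says that $\omega$ vanishes on the sets of zero capacity, as \cite{Pi,BNV} would suggest.

For exponents that depend on time, the constants in Theorem~\ref{THM} cannot be dispensed with.

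\begin{thm}[Critical mass]\label{thm:ex}
Let $p(t,x)=P-t$ on $\Omega_T$, where $1<P-T<P<p_c$. There is a probability measure $\omega$ with compact support in $\Omega$ such that the data $f=0$, $u_0=\lambda\omega$ are admissible for all small $\lambda>0$, and are not admissible for any large $\lambda$.
\end{thm}

Replacing $u$ by $u/\lambda$, we see that the same measure $\omega$ is admissible for some of the operators $\lambda^{p-2}|\xi|^{p-2}\xi$ and not for others. Hence no exact criterion for a single measure can be stated in terms of $p$ and $\mu$ alone.

\section{Existence of a dissipative solution}\label{S3}
Here we prove Theorem~\ref{THM}(i). The compactness results of \cite{BW} hold for every $p_{\min}>1$. What is missing below $p_c$ is the uniform integrability of the approximate solutions.

\subsection{The approximate problem}
Let $g\in L^\infty(\Omega_T)$. By \cite[Theorem~1.23]{BGS}, the problem with source $g$ and zero initial value has an \emph{energy solution}, that is, a distributional solution $u\in L^\infty(0,T;L^2(\Omega))\cap L^1(0,T;W_0^{1,1}(\Omega))$ with $\nabla u\in L^{p(t,x)}(\Omega_T)$. By Lemma~\ref{lem:chain}, $u\in C([0,T];L^2(\Omega))$,
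\begin{equation}\label{eq:basic}
\|u(t)\|_{L^s(\Omega)}\le\int_0^T\|g(\tau)\|_{L^s(\Omega)}\diff\tau\qquad(s=1,\infty),
\end{equation}
and, for $0\le t_1<t_2\le T$,
\begin{equation}\label{eq:chain}
\Big[\int_\Omega\psi S(u)\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega S(u)\p_t\psi-S'(u)\bA\cdot\nabla\psi-\psi S''(u)\bA\cdot\nabla u+\psi S'(u)g.
\end{equation}
In this identity $\psi$ is Lipschitz, $S'$ is Lipschitz and piecewise $C^1$, and either $S'(0)=0$ or $\psi$ vanishes near the lateral boundary. We extend $u$, $g$ and $\bA$ by zero to $t<0$ and to $x\notin\Omega$, and we write
\[
\mathfrak e:=1+\bA\cdot\nabla u\ge1.
\]

\begin{prop}[{\cite[Lemmas 3.3, 3.8 and 3.11]{BW}}]\label{prop:BW}
Let $u_n$ be energy solutions whose sources are bounded in $L^1(\Omega_T)$. Along a subsequence, $u_n\to u$ a.e.\ for some $u\in L^\infty(0,T;L^1(\Omega))$. Moreover, for every $k\in\mathbb N$,
\[
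\nabla T_k(u_n)\rightharpoonup\nabla T_k(u)\ \text{ in }L^{p(t,x)},\qquad A(\cdot,\nabla T_k(u_n))\rightharpoonup A(\cdot,\nabla T_k(u))\ \text{ in }L^{p'(t,x)}.
\]
\end{prop}

\begin{lem}\label{lem:poinc}
Let $u$ be an energy solution, $B=B_r(y)$, $K\ge0$, $1\le k\le r^{-d-1}$, and $w:=\min\{1,(u-K)_+/k\}$. Let $\sigma\le\frac12$. For a.e.\ $t$ such that $|\{u(t)>K\}\cap B|\le\sigma|B|$, we have
\[
\int_B(kw/r)^{p}\diff x\le C\sigma^{1/d}\int_{B\cap\{K<u\le K+k\}}\mathfrak e\diff x.
\]
\end{lem}
\begin{proof}
Put $s=\inf_Bp(t,\cdot)$. Then $(kw/r)^p\le C(kw/r)^s$. This is trivial where $kw\le r$, and follows from \eqref{LH} elsewhere. Since $w^s$ vanishes on half of $B$, the H\"older and Sobolev--Poincar\'e inequalities give $\int_Bw^s\le C\sigma^{1/d}r\int_B|\nabla w^s|$. Therefore $\int_Bw^s\le C\sigma^{s/d}r^s\int_B|\nabla w|^s$. Finally, $|k\nabla w|^s\le C\mathfrak e\,\chi_{\{K<u\le K+k\}}$ by \ref{A1}.
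\end{proof}

\subsection{Construction of a trap}
The next proposition is the core of the paper. It says that mass which is concentrated at time $b$ was injected either just before $b$ or inside a trap, and that the cost of this trap is controlled by the same injected mass.

\begin{prop}\label{prop:key}
There are structural constants $C_0,\alpha$ with the following property. Let $M\ge1$, $0<a<b\le T$ and $\eps\in(0,1)$, and let $k_0$ be sufficiently large. Then there are $K_0,r_0>0$ such that, for every energy solution $u$ with $\|g\|_{L^1(\Omega_T)}\le M$, there is a trap $\cT$ with
\begin{equation}\label{eq:key}
\int_\Omega(u(b)-K_0-k_0)_++\|\cT\|\le C_0\Big(\int_{E_a(\cT)}|g|+\int_a^b\!\!\int_\Omega|g|+\eps\Big).
\end{equation}
All its cylinders satisfy $k_0\le k\le\|u\|_\infty$ and $r_0\|u\|_\infty^{-\alpha}\le r\le1$.
\end{prop}

\begin{proof}
Put $L:=4^{d+1}$ and
\[
k_n:=L^nk_0,\qquad K_{n+1}:=K_n+k_n,\qquad H_n(s):=\min\{1,(s-K_n)_+/k_n\}.
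\]
Let $w_n:=H_n(u)$, let $\chi_n$ be the characteristic function of $\{K_n<u\le K_{n+1}\}$, and define
\[
\cE_n(W):=\int_W\big(k_n^{-1}\mathfrak e+|g|\big)\chi_n\qquad\text{for }W\subset\{t<b\}.
\]
We use the intrinsic cylinders $Q_k(z,r)$ and the quasi-distances $\rho_k$ of Lemma~\ref{lem:whitney}, and we abbreviate $\rho_n:=\rho_{k_n}$. Thus $\rho_{n+1}\le\rho_n\le L\rho_{n+1}$.

Two Whitney cylinders from that lemma are called \emph{adjacent} if their enlargements $\hat Q$ meet. Adjacent cylinders have comparable radii. We can therefore fix a structural $N\ge N_0$ with the following property. If $z$ lies in the closure of $\hat Q'$, and $Q'$ is joined to $Q$ by at most $j+1$ adjacencies in the Whitney covering of the complement of a closed set $F$, then there is $z'\in F$ with
\begin{equation}\label{eq:adj}
\rho_n(z_Q,z')\le Nr_Q,\qquad\max\{\rho_n(z,z_Q),\rho_n(z,z')\}\le N^{j+1}r_Q.
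\end{equation}
Set $c:=(2LN^2)^{-1}$. Small structural constants $\sigma$ and $\delta$ will be chosen, in this order, in Steps 3 and 4. The number $r_0$ is chosen in Step 4, and then $K_0:=M/(\sigma|B_{r_0}|)$.

\smallskip
\emph{Step 1: the sets $F_n$.} Starting from $F_{-1}:=\{t\ge b\}$ and $Z_{-1}:=2\eps$, we construct closed sets $F_{-1}\subset F_0\subset F_1\subset\dots$ and numbers $Z_n>0$. Given $F_{n-1}$, take the Whitney covering of its complement with $k=k_n$. Its members are the cylinders of \emph{generation} $n$. Such a cylinder $Q=I\times B$, with enlargement $\hat Q=\hat I\times2B$, is called
\begin{itemize}
\item \emph{small} if $r_Q\le c^nr_0$;
\item \emph{crowded} if $|\{u(t)>K_n\}\cap2B|>\sigma|2B|$ for some $t\in\hat I$;
\item \emph{heavy} if $|\{u(t)>K_{n+1}\}\cap B|>\delta|B|$ for some $t\in I$;
\item \emph{paid} if it is heavy, but neither small nor crowded.
\end{itemize}
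By Lemma~\ref{lem:poinc},
\begin{equation}\label{eq:P}
\frac1{k_n}\int_{\hat Q}(k_nw_n/r_Q)^p\le C\sigma^{1/d}\,\cE_n(\hat Q)\qquad\text{if $Q$ is not crowded.}
\end{equation}
Let $\cW_n^0$ consist of the cylinders of generation $n$ that are small, crowded or heavy. Let $\cW_n^{j+1}$ consist of those adjacent to a member of $\cW_n^j$, and put $W_n^j:=\bigcup_{Q\in\cW_n^j}\hat Q$. In Step 2 we show that
\begin{equation}\label{eq:pay}
X_n:=\sum_{Q\text{ paid}}k_nr_Q^d\le C_1\,\cE_n(W_n^0),
\end{equation}
where $C_1$ depends only on $\delta$ and the structural data.

Put $Y_n:=X_n/C_1+Z_{n-1}/2>0$. Let $j_n$ be the least $j\ge0$ with $\cE_n(W_n^{j+1})\le N^{d(j+1)}Y_n$; it exists because $\cE_n$ is a finite measure. We define
\[
\beta_n:=N^{j_n},\qquad Z_n:=\beta_n^dY_n,\qquad F_n:=\overline{F_{n-1}\cup W_n^{j_n+1}}.
\]
We stop at an index $n_*$ with $K_{n_*}\ge\|u\|_\infty$, and set
\[
D:=\sum_n\cE_n(W_n^{j_n}),\qquad G:=\int_{F_{n_*}\cap\{t<b\}}|g|.
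\]
By the minimality of $j_n$ and by \eqref{eq:pay},
\[
Z_n\le\max\{Y_n,\cE_n(W_n^{j_n})\}\le\cE_n(W_n^{j_n})+Z_{n-1}/2.
\]
Summing over $n$, we obtain
\begin{equation}\label{eq:Z}
N^{-d}\sum_n\cE_n(W_n^{j_n+1})\le\sum_{n\ge0}Z_n\le2D+2\eps.
\end{equation}
Let $\Theta_l:=\max_{n\ge l}2^{l-n}\beta_l\cdots\beta_n\ge1$. The recursion for $Z_n$ reads, when solved,
\[
Z_n=2^{-n}(\beta_0\cdots\beta_n)^d\eps+C_1^{-1}\sum_{l\le n}2^{l-n}(\beta_l\cdots\beta_n)^dX_l.
\]
Hence \eqref{eq:Z} also gives
\begin{equation}\label{eq:Theta}
\eps\,\Theta_0^d+C_1^{-1}\sum_l\Theta_l^dX_l\le2D+2\eps.
\end{equation}

\smallskip
\emph{Step 2: proof of \eqref{eq:pay}.} Let $Q=I\times B_r(y)$ be paid, and write $B=B_r(y)$, $k=k_n$, $w=w_n$. Take a cut-off function with $\chi_B\le\eta\le\chi_{2B}$ and $|\nabla\eta|\le2/r$, and put $m(t):=\int\eta\,(3w^2-2w^3)\diff x$. By \eqref{eq:chain}, Young's inequality and \eqref{eq:P},
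\[
\operatorname*{osc}_Im\le\frac Ck\int_{\hat Q}\Big(|g|+\frac{\mathfrak e}k+\frac{|\bA|}k\,\frac{kw}r\Big)\chi_n\le\frac Ck\,\cE_n(\hat Q).
\]
Since $Q$ is heavy, $\sup_Im\ge\delta|B|$. Thus either $\cE_n(\hat Q)\ge\delta k|B|/(2C)$, or $m\ge\delta|B|/2$ on all of $I$. In the second case $\int_{2B}w^{p_{\max}}\diff x\ge c(\delta)r^d$ on $I$. By \eqref{LH},
\[
(kw/r)^p\ge w^{p_{\max}}(k/r)^q\ge C^{-1}w^{p_{\max}}k^2\theta_{k,r}(t,y).
\]
As $\int_I\theta_{k,r}(t,y)\diff t=2$, inequality \eqref{eq:P} gives $\cE_n(\hat Q)\ge c'(\delta)kr^d$ in this case as well. The cylinders $\hat Q$ have bounded overlap, so \eqref{eq:pay} follows.

\smallskip
\emph{Step 3: the energy estimate.} For $Q=Q_{k_n}((s,y),r)$ of generation $n$, put
\[
\phi_Q(t,x):=\min\Big\{1,\Big(2-\max\Big\{\frac{|x-y|}r,\Big|\int_s^t\theta_{k_n,r}(\tau,y)\diff\tau\Big|\Big\}\Big)_+\Big\}.
\]
Then $\chi_Q\le\phi_Q\le\chi_{\hat Q}$. Let $\phi_n:=1$ on $F_{n-1}$ and $\phi_n:=\max_{Q\in\cW_n^{j_n+1}}\phi_Q$ elsewhere, and set
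\[
\psi_n:=1-(1-\phi_n)^{p_{\max}},\qquad\psi_{-1}:=0.
\]
The function $\psi_n$ vanishes outside $F_n$. It equals $1$ on $F_{n-1}\cup W_n^{j_n}$, which is a neighbourhood of $F_{n-1}$ because the small cylinders belong to $\cW_n^0$. Where $\psi_n<1$, only cylinders from $\cW_n^{j_n+1}\setminus\cW_n^{j_n}$ contribute, and these are neither small nor crowded. Hence $\psi_n$ is Lipschitz. Moreover, a.e.\ point at which its derivative is non-zero lies in $\hat Q$ for one of these cylinders, with
\begin{equation}\label{eq:psi}
|\p_t\psi_n|\le C\theta_{k_n,r}(t,y),\qquad|\nabla\psi_n|\le Cr^{-1}(1-\psi_n)^{1/p'}.
\end{equation}

Let $S_n(s):=\int_0^sH_n$. Apply \eqref{eq:chain} on $(0,b)$ with $S=S_n$ and $\psi=\psi_n-\psi_{n-1}\ge0$, add the identities, and sum by parts in $n$. Since all $\psi_n$ with $n\ge0$ equal $1$ at $t=b$, we get
\begin{equation}\label{eq:en}
\int_\Omega S_0(u(b))+\sum_n\int_0^b\!\!\int_\Omega\frac{\psi_n-\psi_{n-1}}{k_n}\,\mathfrak e\chi_n\le G+\frac{|\Omega_T|}{k_0}+\sum_n\int_0^b\!\!\int_\Omega R_n,
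\end{equation}
where
\[
R_n:=|\p_t\psi_n|\,(S_n-S_{n+1})(u)+|\nabla\psi_n|\,|\bA|\,(w_n-w_{n+1}).
\]
We have $0\le(S_n-S_{n+1})(u)\le Ck_nw_n^2$ and $0\le w_n-w_{n+1}\le w_n\chi_n+\chi_{n+1}$. By \eqref{LH} and $q\le2$,
\[
k_n^2\,\theta_{k_n,r}(t,y)\,w_n^2\le C(k_nw_n/r)^q\le C+C(k_nw_n/r)^p.
\]
Furthermore, $1-\psi_n=\psi_{n+1}-\psi_n$ on $F_n$, and $w_n=1$ where $\chi_{n+1}=1$. So \eqref{eq:psi}, \ref{A1} and Young's inequality give, for any $\nu>0$,
\[
R_n\le\frac{\psi_{n+1}-\psi_n}{2k_{n+1}}\,\mathfrak e\chi_{n+1}+\frac\nu{k_n}\,\mathfrak e\chi_n+\frac{C(\nu)}{k_n}(k_nw_n/r)^p+\frac C{k_n}
\]
at the points where \eqref{eq:psi} applies, while $R_n=0$ a.e.\ elsewhere. The first term is absorbed by the left-hand side of \eqref{eq:en}. By \eqref{eq:P} and the bounded overlap, the next two terms integrate to at most $(\nu+C(\nu)\sigma^{1/d})\,\cE_n(W_n^{j_n+1})$.

We fix $\nu$, and then $\sigma\le\frac12$, so that the bracket is at most $N^{-d}/8$. By \eqref{eq:Z}, these terms then add up to at most $(D+\eps)/4$. On $W_n^{j_n}$ we have $\psi_n-\psi_{n-1}=1$, so the sum on the left-hand side of \eqref{eq:en} is at least $D-G$. If $k_0\ge C|\Omega_T|/\eps$, we conclude that
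\begin{equation}\label{eq:D}
\int_\Omega(u(b)-K_0-k_0)_++\frac D4\le2G+2\eps\le4M.
\end{equation}

\smallskip
\emph{Step 4: tracing a point forward in time.} We first show that crowded cylinders are much smaller than the cylinders of the preceding generation. In generation $0$ they are small, by \eqref{eq:basic} and the choice of $K_0$.

Let $Q=I\times B$ be of generation $n\ge1$ and crowded at time $t$. Put $\Delta:=\rho_{n-1}(z_Q,F_{n-2})$, so that $\Delta\ge r_Q$. The slice $\{t\}\times2B$ is disjoint from $F_{n-1}$. It is covered by cylinders of generation $n-1$, and those that meet it have radii at most $C\Delta$. None of them is heavy, since heavy ones lie in $F_{n-1}$. By the bounded overlap,
\[
\sigma r_Q^d\le C\delta\Delta^d.
\]
If $z'\in F_{n-1}$ and $\rho_n(z_Q,z')\le Nr_Q$, then $\Delta\le N\max\{LNr_Q,\rho_{n-1}(z',F_{n-2})\}$. We fix $\delta$ so small that these two inequalities force
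\begin{equation}\label{eq:crowd}
r_Q\le c\,\rho_{n-1}(z',F_{n-2}).
\end{equation}

Now let $z\in F_{n_*}$. We define points $z_n\in F_n$ by descending induction from $z_{n_*}:=z$. If $z_n\in F_{n-1}$, we take $z_{n-1}:=z_n$. Otherwise \eqref{eq:adj} applies to $z_n$ with $j=j_n$ and some $Q\in\cW_n^0$, and we take $z_{n-1}:=z'$. If this $Q$ is paid, we call the index $n$ paid and denote the cylinder by $Q^n$.

Put $s_n:=\rho_n(z_n,z_{n-1})$ and $s_{-1}:=0$. By \eqref{eq:adj} and \eqref{eq:crowd},
\[
s_n\le N\beta_n\,r_{Q^n}\ \text{ if $n$ is paid},\qquad s_n\le N\beta_n\max\{c\,s_{n-1},c^nr_0\}\ \text{ otherwise}.
\]
Suppose that $l$ is paid and that no index in $(l,n]$ is paid. Since $r_{Q^l}>c^lr_0$, induction gives $s_n\le N(cN)^{n-l}\beta_l\cdots\beta_n\,r_{Q^l}$. By the choice of $c$,
\[
N^{n-l}\rho_l(z_n,z_{n-1})\le(NL)^{n-l}s_n\le N\Theta_l\,r_{Q^l}.
\]
The quasi-triangle inequality implies $\rho(x_0,x_m)\le\max_iN^i\rho(x_{i-1},x_i)$. Therefore
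\begin{equation}\label{eq:reach}
\rho_l(z_{Q^l},z_i)<N^4\Theta_l\,r_{Q^l}\qquad\text{for }l-1\le i\le n.
\end{equation}
In the same way, if no index in $[0,n]$ is paid, then
\begin{equation}\label{eq:root}
\rho_0(z_{-1},z_n)<N^4\Theta_0r_0.
\end{equation}

To every paid cylinder $Q$ of generation $l$ we associate the cylinder $Q^*:=Q_{k_l}(z_Q,R)$ with $R:=N^4\Theta_lr_Q$, and we give it the height $k_l$. By \eqref{eq:Theta} and \eqref{eq:D},
\begin{equation}\label{eq:cost}
\eps\Theta_0^d+\sum_{Q^*}kR^d\le C(G+\eps)\le CM.
\end{equation}
So $R\le k^{-1/(d+1)}$ if $k_0$ is large, and \eqref{eq:reach} implies $z_i\in(Q^l)^*$. By \eqref{eq:cost} we can also choose $r_0$, independently of $g$, so that
\[
N^4\Theta_0r_0<\min\{k_0^{-1/(d+1)},(b-a)/k_0\}.
\]
Since $\theta_{k,r}\ge1/(kr)$ for $r\le k$, and since $z_{-1}\in\{t\ge b\}$, inequality \eqref{eq:root} then implies $z_n\in\{t>a\}$.

We have proved the following. Every $z\in F_{n_*}\cap\{t<a\}$ lies in the first member of a finite sequence of cylinders $Q^*$ such that consecutive members intersect, the heights strictly decrease, and the last member meets $\{t>a\}$.

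\smallskip
\emph{Step 5: the trap.} Keep only those cylinders $Q^*$ that start such a sequence. For each of them that does not meet $\{t>a\}$, fix one \emph{successor}, namely the second member of such a sequence.

Let $Q^*$ have radius $R$, and let its $i$-th successor, $i\ge0$, be $I'\times B_{R'}(y')$ with height $k'$. If $4^iR\ge R'$, we put the cylinder $\overline{I'}\times B_{4^{i+1}R}(y')$ with height $k'$ into $\cT$. It is slow, because its radius is at least $4R'$. The height drops by a factor at least $L=4^{d+1}$ at each succession, so \eqref{eq:cost} gives
\begin{equation}\label{eq:costT}
\|\cT\|\le C(G+\eps).
\end{equation}

Let $(t,x)\in F_{n_*}\cap\{t<a\}$. Take a kept cylinder containing this point, and list it and its successors as $I_j\times B_{R_j}(y_j)$, $1\le j\le m$. Put $\tilde R_j:=\max_{i\le j}4^{j-i}R_i$ and $\tilde B_j:=B_{4\tilde R_j}(y_j)$. Then $\overline{I_j}\times\tilde B_j\in\cT$ and $x\in\tilde B_1$. Since $\tilde R_{j+1}\ge4\tilde R_j$ and $|y_j-y_{j+1}|\le2\tilde R_{j+1}$, we have $2\tilde B_j\subset\tilde B_{j+1}$.

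Let $t_0:=t$ and $t_j:=\min\{a,\max_{i\le j}\sup I_i\}$. Then $t_m=a$, and $[t_{j-1},t_j]\subset\overline{I_j}$ whenever $t_j>t_{j-1}$. Omitting the other indices, we obtain a chain. Hence $F_{n_*}\cap\{t<a\}\subset E_a(\cT)$, and \eqref{eq:key} follows from \eqref{eq:D} and \eqref{eq:costT}.

Finally, a paid cylinder of generation $n$ satisfies $k_n\le\|u\|_\infty$ and $r_Q>c^nr_0\ge r_0k_n^{-\alpha}$, where $L^\alpha=1/c$. The bound $r\le1$ follows from \eqref{eq:costT} when $k_0$ is large.
\end{proof}

\subsection{Uniform integrability}
Let $M:=1+|\mu|(\R^{1+d})$. Let $\eta_n$ be a standard spatial mollifier supported in $B_{1/n}(0)$, and put $\zeta_n:=e^{n}\chi_{(0,e^{-n})}$. We define
\[
g_n^\pm:=\mu^\pm*(\zeta_n\otimes\eta_n),\qquad\bar g_n:=g_n^++g_n^-,
\]
and we let $u_n$ be the energy solution with source $g_n^+-g_n^-$ in $\Omega_T$. By \eqref{eq:basic}, $\|u_n(t)\|_1\le M$ and $\|u_n\|_\infty\le CMn^d$.

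\begin{lem}\label{lem:UI}
There is a structural $\kappa_*>0$ such that, if $\mu$ satisfies $(\mathrm C_{\kappa_*})$, then $\{u_n\}$ is uniformly integrable in $\Omega_T$.
\end{lem}
\begin{proof}
Fix $b\in(0,T)$ and $\eps\in(0,1)$. The mollification moves mass only forward in time. So we can choose $a\in(0,b)$ with $\int_a^b\int\bar g_n\le\eps$ for all large $n$. Choose $k_0$ so large that Proposition~\ref{prop:key} applies and that $|\mu|\le\kappa_*\capa_{a,k_0}+\eps$ on subsets of $[0,a)\times\Omega$. Let $\cT$ be the trap associated with $u_n$.

For large $n$, all cylinders of $\cT$ satisfy $1\le k/r\le n^{(d+1)(\alpha+1)}$. Hence $e^{-n}\theta_{k,r}\le1$, and by \eqref{LH} we have $\theta_{k,r}(t,y-\xi)\le C\theta_{k,r}(t,y)$ for $|\xi|\le1/n$. Thus, for a structural $C_2\ge1$, the cylinders
\[
(J+[-e^{-n},0])\times B_{C_2r}(y-\xi),\qquad J\times B_r(y)\in\cT,
\]
are slow with unchanged heights. They form a trap $\cT_\xi$ of cost $C_2^d\|\cT\|$, and $E_a(\cT)-(s,\xi)\subset E_a(\cT_\xi)$ for $0<s<e^{-n}$. Consequently
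\[
\int_{E_a(\cT)}\bar g_n=\iint|\mu|\big(E_a(\cT)-(s,\xi)\big)\,\zeta_n(s)\eta_n(\xi)\diff s\diff\xi\le\kappa_*C_2^d\|\cT\|+\eps.
\]
With $\kappa_*:=(C_0C_2^d)^{-1}$, estimate \eqref{eq:key} yields $\int_\Omega(u_n(b)-K_0-k_0)_+\le3C_0\eps$ for all large $n$.

The same argument applies to $-u_n$, whose operator $-A(t,x,-\xi)$ also satisfies Assumption~\ref{ass:A}. Therefore
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\int_\Omega(|u_n(b)|-k)_+=0\qquad\text{for every }b\in(0,T).
\]
These integrals are bounded by $M$. The claim follows by integrating in $b$, using Fatou's lemma and dominated convergence.
\end{proof}

\subsection{Passage to the limit}\label{ss:limit}
The fluxes $\bA_n$ are uniformly integrable without any condition on $\mu$. Indeed, \eqref{eq:chain} gives $\int_{\{k<u_n\le2k\}}\mathfrak e\le kM+|\Omega_T|$. For large $k$, define $r$ by $|B_r|=2M/k$, and apply Lemma~\ref{lem:poinc} with $K=k$ and $\sigma=\frac12$ on a covering of $\Omega$ by balls of radius $r$ with bounded overlap. This gives
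\[
\int_{\{2k<u_n\le4k\}}|\bA_n|\le\frac rk\int_{\{2k<u_n\le4k\}}\big(|\bA_n|^{p'}+(k/r)^p\big)\le CMr.
\]
We sum over dyadic levels and argue in the same way for $-u_n$. Thus
\[
\int_{\{|u_n|>k\}}|\bA_n|\le CM^{1+1/d}k^{-1/d}.
\]

Together with Proposition~\ref{prop:BW} and Lemma~\ref{lem:UI}, this shows that along a subsequence $u_n\to u$ a.e.\ and in $L^1(\Omega_T)$, and $\bA_n\rightharpoonup\bA$ weakly in $L^1(\Omega_T)$. The limit has the regularity required in Definition~\ref{def:sol}.

By \eqref{eq:chain}, $u_n$ satisfies \eqref{eq:diss} with $g_n^\pm$ in place of $\mu^\pm$. The right-hand side and the first two terms on the left converge, since $S'(u_n)$ is bounded and converges a.e. For the third term, \ref{A2} gives
\[
\bA_n\cdot\nabla u_n\ge A(\cdot,\nabla T_k(u_n))\cdot\nabla T_k(u)+A(\cdot,\nabla T_k(u))\cdot\nabla\big(T_k(u_n)-T_k(u)\big).
\]
We multiply by $\phi S''(u_n)\ge0$, integrate, and let $n\to\infty$ and then $k\to\infty$. This shows that the third term is lower semicontinuous. Hence $u$ satisfies \eqref{eq:diss}, and Theorem~\ref{THM}(i) is proved.

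\section{Necessity of the capacitary condition}\label{S4}
We begin by showing that a trap can retain mass only where the exponent stays at or below $p_c$. Let
\[
G_b:=\{(t,x):\ t<b,\ p(s,x)\le p_c\text{ for a.e.\ }s\in(t,b)\}.
\]
Denote by $\mathfrak T(M,K)$ the class of traps with cost at most $M$ and with all heights at least $K$. For fixed $M$ and large $K$, their cylinders satisfy
\begin{equation}\label{eq:range}
r\le(M/K)^{1/d},\qquad1\le k/r\le r^{-d-2}.
\end{equation}

\begin{lem}\label{lem:G}
For every $M$ and $b$, we have $\sup_{\cT\in\mathfrak T(M,K)}|\mu|(E_b(\cT)\setminus G_b)\to0$ as $K\to\infty$.
\end{lem}
\begin{proof}
Let $V_n$ be the set of points $(t,x)$ such that $q(s,x)\ge p_c+2/n$ on a subset of $(t,b)$ of measure at least $1/n$. These sets increase to $\{t<b\}\setminus G_b$. It therefore suffices to show that $V_n\cap E_b(\cT)=\emptyset$ for large $K$.

Suppose that $(t,x)\in V_n$ has a chain. At the times $s$ just described, every cylinder of the chain satisfies $q(s,y)\ge p_c+1/n$ once $K$ is large. Then
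\[
\theta_{k,r}(s,y)\ge k^{-2}(k/r)^{p_c}r^{-1/n}=(kr^d)^{p_c-2}r^{-1/n}\ge M^{p_c-2}r^{-1/n}.
\]
The radii at least double along the chain, so
\[
\frac1n\le M^{2-p_c}\sum_ir_i^{1/n}\le C(M,n)\,K^{-1/(nd)}.
\]
This is false for large $K$.
\end{proof}

Let $u$ be a dissipative solution, $b\in(0,T)$ and $\eps>0$. We show that, for every $M$ and all sufficiently large $K$,
\begin{equation}\label{eq:goal}
\mu^+(E_b(\cT)\cap G_b)\le C\|\cT\|+C\eps\qquad\text{for all }\cT\in\mathfrak T(M,K).
\end{equation}
The same bound for $\mu^-$ follows by considering $-u$. Traps whose cost exceeds the total mass of $|\mu|$ are irrelevant for $(\mathrm C_\kappa)$ when $\kappa\ge1$. So \eqref{eq:goal} and Lemma~\ref{lem:G} imply Theorem~\ref{THM}(ii). Since chains are finite, we may assume by exhaustion that $\cT$ is finite.

\subsection{Step 1: trimming the trap}
Choose a chain for every point of $E:=E_b(\cT)\cap G_b$, and discard the cylinders that are never used. Replace each remaining time interval by the smallest compact interval containing all the intervals $[t_{j-1},t_j]$ for which that cylinder is used. We obtain slow cylinders $J_i\times B_i$, with $J_i=[a_i,b_i]$, $B_i=B_{r_i}(x_i)$ and heights $k_i$. They cover $E$ and have two further properties.
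\begin{enumerate}[label=(\alph*)]
\item If $b_i<b$, then there is $i'$ with $a_{i'}\le b_i$ and $2B_i\subset B_{i'}$.
\item If $K$ is large, then $p\le p^*:=(p_c+2)/2$ on $\{t\}\times2B_i$ for a.e.\ $t\in J_i$.
\end{enumerate}
For (a), take the next cylinder in any chain that uses the $i$-th one. Property (b) follows from the definition of $G_b$, from \eqref{eq:range} and from Assumption~\ref{ass:p}.

The set $U:=\bigcup_i2B_i$ satisfies $|U|\le CM/K$.

\subsection{Step 2: the test functions}
Fix $\gamma\in(0,1)$ with $\beta:=(1+\gamma)(p^*-1)<1$, and fix $m>2$ with $m-2\ge\beta(m-1)$. Let $\tau>0$ be small. On $J_i$, let $\vartheta_i$ be the multiple of $\theta_{k_i,r_i}(\cdot,x_i)$ whose integral is $1$. Since the cylinder is slow, $\vartheta_i\ge\theta_{k_i,r_i}(\cdot,x_i)$ there. Put $\vartheta_i:=3/\tau$ on $[a_i-\tau,a_i)$, and $\vartheta_i:=0$ at all other times. We define
\[
\xi_i(t,x):=\Big(\int_{-\infty}^t\vartheta_i-\frac{2|x-x_i|}{r_i}\Big)_+,\qquad\Psi:=\Big(1-\sum_i\xi_i^m\Big)_+,
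\]
and
\[
\varphi:=1-\Psi^m,\qquad y_i:=\Psi\xi_i\in[0,1].
\]
The cone $\xi_i$ vanishes outside $2B_i$, and $\xi_i\ge1$ on $[a_i,\infty)\times B_i$. Thus $\varphi=1$ on $E$, and $\varphi=0$ for $x\notin U$. Differentiating, and using that $\sum_i\xi_i^m<1$ where $\Psi>0$, we find
\begin{equation}\label{eq:cones}
\begin{gathered}
\sum_iy_i^m\le\varphi,\qquad\p_t\varphi=m^2\sum_i\vartheta_iy_i^{m-1},\qquad\sum_i|\p_ty_i^m|\le2\p_t\varphi,\\
|\nabla\varphi|+\sum_i|\nabla y_i^m|\le C\sum_i\frac{y_i^{m-1}}{r_i}.
\end{gathered}
\end{equation}
Let $I_\tau:=\bigcup_i[a_i-\tau,a_i]$. By (a), $\Psi$ vanishes on $(b_i,b)\times2B_i$. Hence
\begin{equation}\label{eq:active}
t<b,\quad t\notin I_\tau,\quad y_i(t,x)>0\qquad\Longrightarrow\qquad(t,x)\in J_i\times2B_i.
\end{equation}

The next two objects do not depend on $K$ or $\cT$. Since $\mu^+\perp\mu^-$, there is $\zeta\in C_c^\infty((-\infty,b)\times\Omega)$ with $0\le\zeta\le1$ and
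\[
\int_{\{t<b\}}(1-\zeta)\diff\mu^++\int\zeta\diff\mu^-\le\eps.
\]
We then choose $\Lambda>0$ with $\|\zeta\|_{C^1}\int_{\{u<-\Lambda\}}(|u|+|\bA|)\le\eps$.

Let $\Gamma\in C^2(\R)$ be convex, with $\Gamma=0$ on $[-\Lambda,\infty)$ and $\Gamma'=-2$ on $(-\infty,-\Lambda-1]$. Then $s+\Gamma(s)\ge|s|-2\Lambda-2$. Finally, let $\Phi_i$ be the even function with
\[
\Phi_i(0)=0,\qquad\Phi_i''(s)=\gamma k_i^{-1}(1+|s|/k_i)^{-1-\gamma}.
\]
It satisfies $|\Phi_i'|\le1$ and $0\le\Phi_i(s)\le|s|$.

\subsection{Step 3: the main inequality}
By approximation, \eqref{eq:diss} holds for compactly supported Lipschitz functions $\phi\ge0$. We use it with the pairs
\[
(S,\phi)=(-s,\ \zeta\varphi),\qquad(\Gamma,\ \zeta(1-\varphi)),\qquad(\tfrac14\Phi_i,\ \zeta y_i^m),
\]
and add the results. By \eqref{eq:cones}, the right-hand sides add up to at most $-\frac34\int\zeta\varphi\diff\mu^++2\int\zeta\diff\mu^-$. Also
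\[
(u+\Gamma(u))\,\p_t\varphi-\frac14\sum_i\Phi_i(u)\,\p_ty_i^m\ge\Big(\frac{|u|}2-2\Lambda-2\Big)\p_t\varphi,
\]
and $\int_{\Omega_T}\p_t\varphi\le|U|$. We arrive at
\begin{multline}\label{eq:nec}
\frac34\int\zeta\varphi\diff\mu^++\int_{\Omega_T}\zeta\Big(\frac{|u|}2\,\p_t\varphi+\frac14\sum_iy_i^m\Phi_i''(u)\,\bA\cdot\nabla u\Big)\\
\le C_3\int_{\Omega_T}\zeta|\bA|\sum_i\frac{y_i^{m-1}}{r_i}+R,
\end{multline}
where $C_3$ is structural and
\[
R:=2\eps+(2\Lambda+2)|U|+C\|\zeta\|_{C^1}\int_{\Omega_T}(|u|+|\bA|)\,(\chi_U+\chi_{\{u<-\Lambda\}}).
\]
Since $u$ and $\bA$ are integrable and $|U|\le CM/K$, we have $R\le C\eps$ for large $K$.

\subsection{Step 4: absorption and conclusion}
The times $t\in I_\tau$ contribute at most $C_3\sum_ir_i^{-1}\int_{I_\tau}\int_\Omega|\bA|$ to the right-hand side of \eqref{eq:nec}. This tends to zero with $\tau$.

At the other times we may use \eqref{eq:active} and (b). Young's inequality and \ref{A1} give
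\[
C_3|\bA|\frac{y_i^{m-1}}{r_i}\le\frac14y_i^m\Phi_i''(u)\,(1+\bA\cdot\nabla u)+Cy_i^{m-p}r_i^{-p}\,\Phi_i''(u)^{1-p}.
\]
By \eqref{LH} and \eqref{eq:range}, $r_i^{-p}k_i^{p-1}\le Ck_i\vartheta_i$ on $J_i\times2B_i$. So, by the choice of $\beta$ and $m$, the last term is at most
\[
Ck_i\vartheta_i\big[y_i^{m-1}(1+|u|/k_i)\big]^\beta\le\frac{|u|}2\,\vartheta_iy_i^{m-1}+Ck_i\vartheta_i\,\chi_{J_i\times2B_i}.
\]
In view of \eqref{eq:cones}, the terms containing $|u|$ and $\bA\cdot\nabla u$ are absorbed by the left-hand side of \eqref{eq:nec}. Moreover, $\sum_iy_i^m\Phi_i''(u)\le1/K$. Letting $\tau\to0$, we obtain
\[
\frac34\big(\mu^+(E)-\eps\big)\le C\sum_ik_ir_i^d+\frac{|\Omega_T|}K+C\eps.
\]
This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{THM}.

\section{Explicit forms of the condition}\label{S5}
To verify $(\mathrm C_\kappa)$, it is enough to consider traps in $\mathfrak T(M,K)$ with $M=1+|\mu|(\R^{1+d})/\kappa$. We use this without further comment.

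\subsection{Proof of Corollary~\ref{cor:all}}
If the condition on $p$ holds, then $G_b$ is disjoint from $[0,b)\times\Omega$. By Lemma~\ref{lem:G}, every measure satisfies $(\mathrm C_\kappa)$ for every $\kappa$.

Conversely, suppose that $p(t,x_0)\le p_c$ for a.e.\ $t\in(a,b)$, where $0<a<b<T$ and $x_0\in\Omega$. Split $[a,b]$ into $n$ consecutive intervals $J_1,\dots,J_n$ of equal length, and put
\[
m:=\Big(\frac{b-a}n\Big)^{1/(2-p_c)},\qquad r_i:=2^ir,\qquad k_i:=m\,r_i^{-d}.
\]
If $r$ is small, then $k_i\ge K$ and $\theta_{k_i,r_i}(t,x_0)\le m^{p_c-2}$ for a.e.\ $t\in(a,b)$. The cylinders $J_i\times B_{r_i}(x_0)$ are therefore slow, and they form a chain for $(a,x_0)$ of cost $nm$. Since $2-p_c<1$, this cost tends to zero as $n\to\infty$. Hence $\capa_{b,K}(\{(a,x_0)\})=0$ for all $K$, and the Dirac mass at $(a,x_0)$ is not admissible.

\subsection{Proof of Corollary~\ref{cor:px}}
Denote the general term of \eqref{eq:wolff} by $\tau_Q(x)$.

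Assume first that \eqref{eq:wolff} holds, and let $\cT\in\mathfrak T(M,K)$. Let $Q_r(x)$ be the dyadic cube containing $x$ with side in $[r,2r)$, and set
\[
Y(x):=\sum_{J\times B_r(y)\in\cT}\frac{kr^d\,\chi_{B_r(y)}(x)}{\omega(Q_r(x))},\qquad W_K(x):=\sum_{\substack{Q\ni x\\ \ell(Q)\le2(M/K)^{1/d}}}\tau_Q(x).
\]
Each ball meets boundedly many cubes of its own size, so $\int Y\diff\omega\le CM$. Also $W_K\to0$ $\omega$-a.e.\ as $K\to\infty$.

For a cylinder in a chain of $(t,x)$, and any $\nu>0$, inequality \eqref{LH} and Young's inequality give
\[
|J|\le Ck^{2-q(x)}r^{q(x)}\le\nu^2\frac{kr^d}{\omega(Q_r(x))}+C(\nu)\,\tau_{Q_r(x)}(x).
\]
Different cylinders of the chain give different cubes. Hence $b-t\le\nu^2Y(x)+C(\nu)W_K(x)$, and
\[
|\mu|(E_b(\cT))\le|\mu|\big((b-2\nu,b)\times\Omega\big)+CM\nu+\omega\big(\{C(\nu)W_K\ge\nu\}\big).
\]
Letting $K\to\infty$ and then $\nu\to0$, we obtain $(\mathrm C_\kappa)$ for every $\kappa$.

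Assume now that \eqref{eq:wolff} fails. Then there is a Borel set $V$ with $\omega(V)>0$ on which the series diverges even when restricted to the dyadic generations of one fixed parity. Fix $\nu\in(0,1)$ and $K\ge1$, and consider the cubes of this parity with $\ell(Q)\le1/K$. For such a cube, with side $\ell$ and centre $y_Q$, write $q=q(y_Q)$ and put
\[
k_Q:=\nu\big(\omega(Q)\,\ell^{\,q-d}\big)^{1/(q-1)},\qquad T_Q:=k_Q^{2-q}\ell^{\,q}\ge\nu\,\tau_Q(y_Q).
\]
Let $x\in Q$. If $k_Q<K$, then $\tau_Q(x)\le C(K,\nu)\,\ell$, and we discard $Q$. Otherwise $|Q|\le\omega(Q)\le\omega(\Omega)$, and Assumption~\ref{ass:p} shows that $\tau_Q(x)$ and $\tau_Q(y_Q)$ are comparable. If $T_Q>1$, we lower $k_Q$ until $k_Q^{2-q}\ell^{\,q}=1$ and reset $T_Q:=1$; then still $k_Q\ge1/\ell\ge K$. The remaining cubes satisfy
\[
\sum_{Q\ni x}T_Q=\infty\quad\text{for }x\in V,\qquad k_Q\ell^d=k_Q^{q-1}\ell^{\,d-q}\,T_Q\le\nu^{q-1}\omega(Q)\,T_Q.
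\]

Let $s_Q:=\sum_{Q'\supsetneq Q}T_{Q'}$. For every $Q$ with $s_Q<b$, take the slow cylinder
\[
[b-s_Q-T_Q,\ b-s_Q]\times B_{\sqrt d\,\ell}(y_Q)\qquad\text{with height }k_Q.
\]
The sides of nested cubes differ by a factor at least $4$, so the balls are nested as Definition~\ref{def:cap} requires. Thus every point of $[0,b)\times V$ has a chain. The total cost is at most $C\nu^{\inf q-1}(b+1)\,\omega(\Omega)$. Hence $\capa_{b,K}([0,b)\times V)=0$ for all $b$ and $K$, while $|\mu|([0,b)\times V)>0$ for $b$ close to $T$. By Theorem~\ref{THM}(ii), $\mu$ is not admissible.

\subsection{Proof of Theorem~\ref{thm:ex}}
Write $j(r):=\log(1/r)$ and
\[
h(r):=r^d\big(r\,j(r)\big)^{-P/(2-P)}.
\]
Since $0<d-P/(2-P)<d$, the homogeneous Cantor construction gives a probability measure $\omega$ with compact support in $\Omega$ such that $\omega(B_r(x))$ is comparable to $h(r)$ for $x\in\supp\omega$ and small $r$. In this proof, constants may depend on $\omega$. For a cylinder with $kr^d=y\,h(r)$ we have
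\begin{equation}\label{eq:ex}
\theta_{k,r}(t)=y^{P-2}\,j(r)^P\,(k/r)^{-t},\qquad0<t<T.
\end{equation}

\emph{Large $\lambda$.} For large $n$ and $n<i\le2n$, consider the dyadic cubes of side $4^{-i}$ that meet $\supp\omega$, and the concentric balls of radius $r=\sqrt d\,4^{-i}$. For each $i$ there are at most $C/h(r)$ of them. Choose their heights so that $y=\Lambda/n$. By \eqref{eq:ex}, for large $n$,
\[
\theta_{k,r}(t)\le C\Lambda^{P-2}n^2e^{-nt}\le n^2e^{-nt},
\]
provided that $\Lambda$ is a sufficiently large constant.

Split $[0,b]$ into $n$ intervals over each of which $n^2e^{-nt}$ has integral at most $1$. Assign these intervals, in increasing order, to $i=2n,2n-1,\dots,n+1$. This gives a trap of cost at most $C\Lambda$ in which every point of $\{0\}\times\supp\omega$ has a chain. Its heights tend to infinity with $n$. So $(\mathrm C_{\kappa^*})$ fails for $\lambda>C\Lambda\kappa^*$.

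\emph{Small $\lambda$.} Let $\cT\in\mathfrak T(M,K)$ with $K$ large. Consider a chain of $(0,x)$, with times $t_i$ and parameters $y_i$ and $j_i=j(r_i)$. We claim that $\sum_iy_i\ge c$, where $c>0$ is independent of $M$, $K$ and $b$.

We may assume that all $y_i\le1$. Then $k_i/r_i\le r_i^{-d-1}$, so $(k_i/r_i)^{-t}\ge e^{-d-1}$ for $t\le1/j_i$. Let $n$ be the first index with $t_n\ge1/j_n$; it exists because the radii are small. For $i\le n$, formula \eqref{eq:ex} shows that the interval $[t_{i-1},\min\{t_i,1/j_i\}]$ has length at most $Cy_i^{2-P}j_i^{-P}$. These intervals cover $[0,1/j_n]$, and $j_{i-1}\ge j_i+\log2$. By H\"older's inequality,
\[
\frac1{j_n}\le C\Big(\sum_iy_i\Big)^{2-P}\Big(\sum_{i\le n}j_i^{-P/(P-1)}\Big)^{P-1}\le\frac C{j_n}\Big(\sum_iy_i\Big)^{2-P}.
\]
This proves the claim. Integrating it with respect to $\omega$, we get
\[
c\,\omega\big(\{x:(0,x)\in E_b(\cT)\}\big)\le\sum_{J\times B\in\cT}y\,\omega(B)\le C\|\cT\|.
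\]
Hence $(\mathrm C_{\kappa_*})$ holds for $\lambda\le c\kappa_*/C$.

\appendix
\section{Auxiliary results}\label{App}
The first lemma is a variant of \cite[Lemma~4.2]{BGS}, which treats $S'=T_k$, and it has the same proof.

\begin{lem}\label{lem:chain}
Every energy solution belongs to $C([0,T];L^2(\Omega))$ and satisfies \eqref{eq:basic} and \eqref{eq:chain}.
\end{lem}
\begin{proof}
Assume first that $\psi$ vanishes near the lateral boundary, and let $v^\eps$ denote the spatial mollification of $v$. The function $u^\eps$ is absolutely continuous in time. We may therefore multiply the mollified equation by $v_\eps:=\psi S'(u^\eps)$, which produces the flux term $\int\bA\cdot\nabla(v_\eps)^\eps$.

Since $u\in L^\infty(0,T;L^2(\Omega))$, both $|\nabla u^\eps|$ and $|\nabla(v_\eps)^\eps|$ are $O(\eps^{-d-1})$. By \eqref{LH} and Jensen's inequality,
\[
|\nabla u^\eps|^p\le C+C(|\nabla u|^p)^\eps,\qquad|\nabla(v_\eps)^\eps|^p\le C+C(|\nabla v_\eps|^p)^\eps.
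\]
By Vitali's theorem, $\nabla(v_\eps)^\eps\to\nabla(\psi S'(u))$ in $L^{p(t,x)}(\Omega_T)$. This gives \eqref{eq:chain} for a.e.\ $t_2$, and for $t_1=0$ or a.e.\ $t_1$.

If $S'(0)=0$, we remove the restriction on $\psi$ with the cut-off functions $\psi_j\in C_c^\infty(\Omega)$ of \cite[Lemma~B.3]{BW}. They satisfy $0\le\psi_j\le1$, $\psi_j\to1$ and $\int_{\Omega_T}|u\nabla\psi_j|^p\to0$.

The equation implies that $u$ is weakly continuous in $L^2(\Omega)$. The computation above with $S(s)=s^2$ then converges at every time, and shows that $\|u(t)\|_2$ is continuous. Hence $u\in C([0,T];L^2(\Omega))$, and \eqref{eq:chain} holds for all times. Finally, \eqref{eq:basic} follows from $\bA\cdot\nabla u\ge0$, by taking convex approximations of $S(u)=|u|^s$ and letting $s\to1$ or $s\to\infty$.
\end{proof}

For $k\ge1$, $z=(s,y)$ and $r>0$, define the intrinsic cylinder
\[
Q_k(z,r):=\Big\{t:\Big|\int_s^t\theta_{k,r}(\tau,y)\diff\tau\Big|<1\Big\}\times B_r(y),
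\]
which increases with $r$. With $\bar r_k:=k^{-1/(d+1)}$, put
\[
\rho_k(z,z'):=\min\big\{\bar r_k,\ \inf\{r:\ z'\in Q_k(z,r)\text{ and }z\in Q_k(z',r)\}\big\}.
\]
The second lemma is the usual Whitney covering of a quasi-metric space, cf.~\cite{CW}.

\begin{lem}\label{lem:whitney}
There is a structural $N_0\ge2$ such that the following holds for every $k\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\rho_k(z,z'')\le N_0\max\{\rho_k(z,z'),\rho_k(z',z'')\}$, and $\rho_{Lk}\le\rho_k\le L\rho_{Lk}$ for $L\ge1$. For $r\le\bar r_k$,
\[
\rho_k(z,z')<r\quad\Longrightarrow\quad z'\in Q_k(z,r)\quad\Longrightarrow\quad\rho_k(z,z')\le N_0r.
\]
\item The complement of a non-empty closed set $F\subset\R^{1+d}$ is covered by countably many cylinders $Q=Q_k(z_Q,r_Q)$ with $2r_Q\le\rho_k(z_Q,F)$. Their enlargements $\hat Q:=Q_k(z_Q,2r_Q)$ overlap at most $N_0$ times, are locally finite outside $F$, and satisfy
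\[
N_0^{-1}r_Q\le\rho_k(z,F)\le N_0r_Q\qquad\text{for }z\in\hat Q.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $r\le\bar r_k$. By \eqref{LH}, the rates $\theta_{k,r}(\cdot,y)$ and $\theta_{k,r}(\cdot,y')$ are comparable when $|y-y'|\le2r$. Together with $\theta_{k,\lambda r}\le\theta_{k,r}/\lambda$, this shows that if $Q_k(z,r)$ and $Q_k(z',r)$ meet, then $Q_k(z',r)\subset Q_k(z,Cr)$. The quasi-triangle inequality and the two implications follow. The comparison of $\rho_k$ with $\rho_{Lk}$ follows from $\theta_{k,Lr}\le\theta_{Lk,r}\le\theta_{k,r}$.

For (b), put $r(z):=\lambda\rho_k(z,F)$ with a small structural $\lambda$. By (a), $\rho_k(\cdot,F)$ is comparable to $\rho_k(z,F)$ on $Q_k(z,2r(z))$, with constants independent of $\lambda$. Choose a maximal set of points $z_i\notin F$ such that the cylinders $Q_k(z_i,\lambda r(z_i))$ are pairwise disjoint. By maximality and (a), every $z\notin F$ satisfies $\rho_k(z_i,z)\le C\lambda r(z_i)<r(z_i)$ for some $i$. So the cylinders $Q_k(z_i,r(z_i))$ cover the complement of $F$.

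Fix $z=(s,y)\notin F$, and consider the enlarged cylinders that meet $Q_k(z,r(z))$. Their radii and rates are comparable to $r(z)$ and $\theta_{k,r(z)}(\cdot,y)$. With respect to the measure $\theta_{k,r(z)}(t,y)\diff t\diff x$, each of the corresponding disjoint cylinders has measure at least $r(z)^d/C$, and all of them lie in a set of measure at most $Cr(z)^d$. Their number is therefore bounded.
\end{proof}

\end{document}
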